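\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The Optimal Trade-off between Fixation Probability and Fixation Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Moran process on a network, a suitable population structure can make the fixation of an advantageous mutant almost certain. Such strong amplifiers are known to be slower than the homogeneous population, although weights and self-loops can make the slowdown grow arbitrarily slowly. In this paper we determine how much time a prescribed amount of amplification costs. Consider a population of size $n$ and a uniformly placed mutant of fitness $r\in(1,2]$. We prove that, among all weighted directed graphs on which the mutant dies out with probability at most $\varepsilon$, the least expected fixation time is
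\[
\Theta\left(\frac{n\log n}{(r-1)^{2}\varepsilon^{2}}\right)
\]
steps. The implied constants are absolute, and $\varepsilon$ may range from a small constant down to the order of $\log n/((r-1)n)$. For large $n$ the optimum is attained by simple undirected graphs, so directions, weights and self-loops save only a constant factor. Moreover, for every fixed $r>1$, simple undirected graphs attain the optimal time down to $\varepsilon=\Theta(n^{-1/3})$, the smallest extinction probability that they can have, and they do so with the optimal number $\Theta(n/\varepsilon)$ of edges.
\end{abstract}

\section{Introduction}

The Moran process~\cite{Moran} describes the spread of a mutation in a finite population. In the version of Lieberman, Hauert and Nowak~\cite{LHN}, the individuals occupy the $n$ vertices of a graph. \emph{Residents} have fitness $1$ and \emph{mutants} have fitness $r>1$. In each step one individual, drawn proportionally to fitness, copies its type onto a random neighbor. A single mutant on a uniformly random vertex eventually either takes over the graph (\emph{fixation}) or disappears (\emph{extinction}). On the complete graph, for fixed $r$, the extinction probability tends to $1/r$ and fixation takes $\Theta(n\log n)$ steps.

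A family of graphs is a \emph{strong amplifier} if its extinction probability tends to zero. Strong amplifiers exist among directed graphs~\cite{LHN,Galanis}, among weighted graphs~\cite{Pavlogiannis}, and among simple undirected graphs~\cite{Giakkoupis,Incubators}. For the last class, Goldberg et al.~\cite{Incubators} proved that the least extinction probability is $\Theta(n^{-1/3})$, and that extinction probability $\varepsilon$ requires $\Omega(n/\varepsilon)$ edges. Their \emph{incubators} attain both bounds.

The rate of evolution also depends on how long fixation takes, and the delay caused by an amplifier can outweigh its benefit~\cite{Frean}. The general time bounds for undirected graphs, namely $O(n^4)$~\cite{Approx} and $n^{3+o(1)}$~\cite{Phase}, are far above $n\log n$. Tkadlec, Pavlogiannis, Chatterjee and Nowak~\cite{Tradeoff} therefore studied the \emph{Pareto front} of fixation probability versus fixation time. They computed it for graphs with eight and nine vertices, proved that the absorption time of an amplifier is $\Omega(n\log n)$, and obtained extinction probability about $1/r^2$ in time $O(n^{1+a}\log n)$ for every $a>0$. In~\cite{Fast} they showed that every strong amplifier is asymptotically slower than the complete graph. They also showed that the slowdown can diverge arbitrarily slowly for \emph{selection reactors}, which use weights and self-loops.

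These results leave the shape of the front undetermined: what is the least fixation time that is compatible with extinction probability $\varepsilon$? To the best of our knowledge, no matching bounds were known, even for fixed $r$, and no strong amplifier among simple undirected graphs was known to fixate in nearly linear time.

\vspace{0.2cm}\noindent\textbf{Our contribution.}
We determine the front up to constant factors. First, we prove that every population structure with small extinction probability $\varepsilon$ needs $\Omega(n\log n/((r-1)\varepsilon)^2)$ steps, uniformly for bounded $r$ (Theorem~\ref{thm:lower}). The reason is that half of its vertices are replaced at rate only $O((r-1)^2\varepsilon^2)$ per generation. For unweighted directed graphs, a bound $O(r^2\varepsilon^2)$ of this kind underlies the lower bounds on the extinction probability in~\cite{Incubators}. That bound does not improve as selection becomes weak. We obtain the factor $(r-1)^2$ by a different argument, which compares the process with a neutral one through a change of measure.

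Second, we give two constructions. The \emph{vented reactors} of Theorem~\ref{thm:reactor} match the lower bound in all three parameters $n$, $r$ and $\varepsilon$. They are simple undirected graphs once $n$ is large in terms of $r$ and $\varepsilon$. The graphs of Theorem~\ref{thm:incubator} are incubators built on spectral expanders. For fixed $r$ they match the lower bound down to $\varepsilon=\Theta(n^{-1/3})$, with an optimal number of edges. As a consequence, simple undirected graphs can be strong amplifiers for all $r>1$ with an arbitrarily slowly diverging slowdown (Corollary~\ref{cor:fast}). We have not optimized any constants.

\vspace{0.2cm}\noindent\textbf{Notation.}
For weights $w_{uv}$ and vertex sets $Y,Y'$ we write $w(Y,Y')=\sum_{u\in Y,v\in Y'}w_{uv}$, and we omit the braces around singletons. In an undirected graph, $\deg v$ is the total weight of the edges at $v$, and $\mathrm{cut}(Y)$ is the total weight of the edges leaving $Y$. A \emph{simple} graph is undirected, unweighted and loopless. Constants in asymptotic notation are absolute from now on, unless a subscript indicates otherwise.

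\vspace{0.2cm}\noindent\textbf{Organization of the paper.}
Section~\ref{sec:model} defines the process and the trade-off. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper} gives a criterion for fast amplification and applies it to the two constructions. Section~\ref{sec:end} lists the questions that remain.

\section{Probability vs.\ time}\label{sec:model}

\subsection{The Moran process on a population structure}

A \emph{structure} $G$ consists of a set $V$ of $n\ge2$ vertices and weights $w_{uv}\ge0$ such that $w_{uu}=0$, $w(u,V)\le1$, and the arcs of positive weight form a strongly connected digraph. An offspring of $u$ replaces $v$ with probability $w_{uv}$. With the remaining probability it follows a self-loop and nothing changes. In a connected loopless undirected graph, $w_{uv}$ is the weight of the edge $uv$ divided by $\deg u$. The \emph{temperature} of $v$ is $Q_v=w(V,v)$.

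A \emph{state} is the set $S\subseteq V$ of mutants. As in~\cite{Absorption}, we mostly work in continuous time, where each individual reproduces at a rate equal to its fitness. Thus a vertex $v\notin S$ becomes a mutant (a \emph{birth}) at rate $r\,w(S,v)$, and a vertex $v\in S$ becomes a resident (a \emph{death}) at rate $w(V\setminus S,v)$. We denote the generator of this chain by $\Gen$. Steps of the discrete process occur at total rate at most $rn$, so the expected number of steps to absorption is at most $rn$ times the expected continuous time.

\subsection{The trade-off}

Let $\zeta_v$ be the extinction probability from the state $\{v\}$, and let $\zeta(G)=\frac1n\sum_v\zeta_v$. Let $\tau$ be the number of steps until the state is $\emptyset$ or $V$, starting from one uniformly placed mutant. The \emph{absorption time} is $T_{\rm abs}(G)=\E\tau$ and the \emph{fixation time} is $T_{\rm fix}(G)=\E[\tau\mid\text{fixation}]$. Both are at least $\E[\tau\one_{\rm fixation}]$, and $T_{\rm fix}(G)\le2T_{\rm abs}(G)$ whenever $\zeta(G)\le\frac12$. The Pareto front is described by
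\[
T^*(n,r,\varepsilon)=\inf\{T_{\rm fix}(G):\ G\text{ is a structure on $n$ vertices with }\zeta(G)\le\varepsilon\}.
\]
All our bounds hold for both notions of time.

\section{Analysis of arbitrary structures}\label{sec:lower}

Throughout this section we put $\kappa=r-1-\ln r$, so that $0<\kappa\le(r-1)^2/2$.

\subsection{A generic bound on the extinction probability}

We bound $\zeta_v$ from below by modifying the process so that it surely dies out, and paying for the modification. The next lemma is the standard relative entropy bound for this purpose. We use the convention that $a\ln(a/b)=0$ if $a=0$.

\begin{lemma}\label{lem:entropy}
Let $\nu$ denote the transition rates of the Moran process, and let $\nu'$ be rates on the same states that vanish wherever $\nu$ does. Suppose that the $\nu'$-chain started at $\{v\}$ reaches $\emptyset$ almost surely, at time $\sigma$. Then, with $\E'$ denoting expectation for this chain,
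\[
\ln\frac1{\zeta_v}\le\E'\int_0^\sigma\sum_{S'\ne S_t}\Big(\nu'\ln\frac{\nu'}{\nu}-\nu'+\nu\Big)(S_t,S')\,dt .
\]
\end{lemma}

\begin{proof}
The state space is finite, so $\E'\sigma<\infty$. On the paths of the $\nu'$-chain up to time $\sigma$, the likelihood ratio of the two chains is
\[
\mathcal R=\prod_{\text{jumps }S\to S'}\frac{\nu(S,S')}{\nu'(S,S')}\cdot\exp\int_0^\sigma\sum_{S'\ne S_t}(\nu'-\nu)(S_t,S')\,dt .
\]
All these paths end in extinction. Hence $\zeta_v\ge\E'\mathcal R\ge\exp(\E'\ln\mathcal R)$ by Jensen's inequality. Replacing the sum over jumps in $\ln\mathcal R$ by its compensator gives the claim.
\end{proof}

We call the summand in Lemma~\ref{lem:entropy} the \emph{cost} of a transition. A suppressed transition costs $\nu$, whereas a transition slowed down by the factor $r$ costs only $\kappa\nu'$.

Fix a partition $V=A\cup B$ with $|A|\ge2$. Consider the ancestral walk of the neutral process, which moves from $u$ to $x$ with probability $w_{xu}/Q_u$. For $v\in A$, let $h_v(u)$ be the probability that $v$ is the first vertex of $A$ visited by the walk from $u$, including time zero. Then $\sum_{v\in A}h_v(u)=1$ for all $u$, and $h_v$ is the unique function that equals $\one_{\{v\}}$ on $A$ and satisfies
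\begin{equation}\label{eq:harmonic}
Q_uh_v(u)=\sum_xh_v(x)w_{xu}\qquad(u\in B).
\end{equation}
For $v,x\in A$ define
\[
a_{vx}=\sum_{u\in V}h_v(u)w_{ux},\qquad y_v=\sum_{x\in A\setminus\{v\}}a_{vx},\qquad q_v=Q_v-a_{vv},\qquad o_v=\sum_{u\in B}h_v(u).
\]
Informally, $y_v$ is the rate at which $v$ passes its type to the rest of $A$, $q_v$ is the rate at which it receives a type from there, and $o_v$ is its share of $B$. Since $\sum_{v\in A}a_{vx}=Q_x$, we have
\begin{equation}\label{eq:balance}
\sum_{v\in A}y_v=\sum_{v\in A}q_v,\qquad\sum_{v\in A}o_v=|B|.
\end{equation}

\begin{lemma}\label{lem:two}
For every $v\in A$ the following hold.
\begin{enumerate}
\item[(a)] $q_v\ln(1/\zeta_v)\le ry_v+\kappa(1+o_v)$.
\item[(b)] If $o_v\le\frac1{2r}$ and $\zeta_v\le\frac1{2er}$, then $Q_v\le11r\zeta_v(ry_v+\kappa o_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we define a modified chain, started at $\{v\}$, in which the vertices of $A\setminus\{v\}$ remain residents and no death is suppressed. By strong connectivity it reaches $\emptyset$ almost surely. We write $\mu_u$ for the expected total time during which $u$ is a mutant in this chain.

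(a) Suppress the births onto $A\setminus\{v\}$ and slow down all other births by the factor $r$. For $u\in B\cup\{v\}$ the drift of $\one_{u\in S}$ is then $w(S,u)-Q_u\one_{u\in S}$. Integrating over time gives
\[
Q_u\mu_u=\sum_x\mu_xw_{xu}+\one_{u=v}\qquad(u\in B\cup\{v\}).
\]
By (\ref{eq:harmonic}), the equations for $u\in B$ imply that $\mu_u=\mu_vh_v(u)$ for all $u$. The equation for $v$ becomes $\mu_vq_v=1$. The total cost in state $S$ is at most $r\,w(S,A\setminus\{v\})+\kappa|S|$, and the expected integral of this quantity is $\mu_v(ry_v+\kappa(1+o_v))$. Now apply Lemma~\ref{lem:entropy}.

(b) Let $M=r+2r(ry_v+\kappa o_v)/Q_v$, so that $M>1$. Suppress all births onto $A$, including those onto $v$, and multiply the death rate of $v$ by $M$. Let a resident $u\in B$ become a mutant at rate
\[
w(S\cap B,u)+rw_{vu}\one_{v\in S}.
\]
Thus $v$ keeps its advantage and its descendants lose theirs. For $u\in B$, the drift of $\one_{u\in S}$ is at most the displayed rate minus $Q_u\one_{u\in S}$. Since $u$ is a resident both initially and finally,
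\[
Q_u\mu_u\le\sum_{x\in B}\mu_xw_{xu}+r\mu_vw_{vu}\qquad(u\in B).
\]
The maximum principle for (\ref{eq:harmonic}) gives $\mu_u\le r\mu_vh_v(u)$ on $B$, and this inequality is trivial on $A$. Note that $a_{vv}\le o_vQ_v\le Q_v/(2r)$. The vertex $v$ dies exactly once, so
\begin{equation}\label{eq:once}
1=M\,\E'\!\int_0^\sigma\one_{v\in S_t}\big(Q_v-w(S_t,v)\big)dt\ \ge\ M\mu_v(Q_v-ra_{vv})\ \ge\ \tfrac12M\mu_vQ_v .
\end{equation}

We now add up the costs. The death of $v$ costs at most $\nu'\ln M$, whose expected integral is $\ln M$. A birth onto $u\in B$ has $\nu'=x+z$ and $\nu=rx+z$, where $x=w(S\cap B,u)$ and $z=rw_{vu}\one_{v\in S}$. By the log-sum inequality it costs at most $\kappa x$, so these births contribute at most $\kappa\sum_{u\in B}\mu_u\le r\kappa\mu_vo_v$. The suppressed births contribute at most
\[
r\sum_u\mu_uw(u,A)\le r^2\mu_v(y_v+a_{vv})\le\mu_v\big(r^2y_v+\tfrac12rQ_v\big).
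\]
By Lemma~\ref{lem:entropy}, the choice of $M$, and (\ref{eq:once}),
\[
\ln(1/\zeta_v)\le\ln M+\tfrac12M\mu_vQ_v\le\ln M+1 .
\]
Hence $M-r\ge\frac1{e\zeta_v}-r\ge\frac1{2e\zeta_v}$. This proves (b), since $4e<11$.
\end{proof}

\subsection{Cold vertices and the lower bound on time}

We apply Lemma~\ref{lem:two} with $A$ the set of vertices from which extinction is unlikely. Such vertices must pass on their type much faster than they receive one, up to an error proportional to $\kappa$. By (\ref{eq:balance}), this forces both rates to be small.

\begin{lemma}\label{lem:cold}
If $\zeta(G)\le\varepsilon\le e^{-4r}/(12r)$, then at least $n/2$ vertices have temperature at most
\[
q=264\,r^2e^{4r}(r-1)^2\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
Let $A=\{v:\zeta_v\le e^{-4r}\}$ and $B=V\setminus A$. By Markov's inequality $|B|\le e^{4r}\varepsilon n\le n/(12r)$, and in particular $|A|\ge2$. Let $A'=\{v\in A:o_v\le1/(2r)\}$. By (\ref{eq:balance}), $|A'|\ge n-(1+2r)|B|\ge3n/4$.

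We claim that every $v\in A$ satisfies
\begin{equation}\label{eq:half}
q_v\le\tfrac12y_v+\kappa o_v .
\end{equation}
For $v\in A'$ this follows from Lemma~\ref{lem:two}(b), because $q_v\le Q_v$ and $\zeta_v\le e^{-4r}\le1/(22r^2)$. For $v\in A\setminus A'$ we have $1+o_v\le3ro_v$, so Lemma~\ref{lem:two}(a) gives $4rq_v\le ry_v+3r\kappa o_v$, which again implies (\ref{eq:half}).

Summing (\ref{eq:half}) over $A$ and using (\ref{eq:balance}), we obtain $\sum_{v\in A}y_v\le2\kappa|B|$. Therefore $\sum_{v\in A}(ry_v+\kappa o_v)\le3r\kappa|B|$. By Lemma~\ref{lem:two}(b) and the Cauchy--Schwarz inequality,
\[
\Big(\sum_{v\in A'}\sqrt{Q_v}\Big)^2\le11r\cdot\varepsilon n\cdot3r\kappa|B|\le33r^2e^{4r}\kappa\,\varepsilon^2n^2\le\frac{qn^2}{16}.
\]
So at most $n/4$ vertices of $A'$ have $Q_v>q$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $r>1$ and let $G$ be any structure on $n\ge1000$ vertices with $\zeta(G)\le\varepsilon\le e^{-4r}/(12r)$. Then
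\[
\min\{T_{\rm abs}(G),T_{\rm fix}(G)\}\ \ge\ \frac{1}{2112\,r^3e^{4r}}\cdot\frac{n\ln n}{(r-1)^2\varepsilon^2}.
\]
\end{theorem}

\begin{proof}
We use a coupon collector argument, cf.~\cite{Tradeoff,Fast}. Let $q$ be as in Lemma~\ref{lem:cold}, and note that $rq\le2r^3e^{-4r}\le1$. Given the initial mutant, choose $k=\lceil n/2\rceil-1$ other vertices of temperature at most $q$. Each must receive an offspring from another vertex before fixation. While $j$ of them are still waiting, the next step serves one of them with probability at most $rqj/n$, whatever the state.

The number of steps needed to serve all of them therefore dominates a sum of independent geometric variables with parameters $rqj/n$, $1\le j\le k$. This sum has mean $nH/(rq)$, where $H=\sum_{j\le k}1/j\ge\ln(n/2)\ge\max\{6,\frac12\ln n\}$, and variance at most $2(n/(rq))^2$. By Chebyshev's inequality it is below half of its mean with probability at most $8/H^2<\frac14$. So with probability at least $\frac34-\varepsilon\ge\frac12$, the process fixates and takes at least $n\ln n/(4rq)$ steps. Hence $\E[\tau\one_{\rm fixation}]\ge n\ln n/(8rq)$.
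\end{proof}

\section{Analysis of two optimal amplifiers}\label{sec:upper}

In this section we fix $s\in(0,1]$ and put
\[
\ell=\lceil1000/s\rceil,\qquad\theta=1+s/4 .
\]
The graphs depend on $s$, and the analysis applies to every $r\ge1+s$. We need the following known result. It follows from \cite[Theorem~1.1]{CGJ} for $d\le N^{2/3}$ and from \cite[Theorem~A]{TY} for larger $d$; small values of $N$ are covered by enlarging the constant.

\begin{proposition}[\cite{CGJ,TY}]\label{prop:exp}
There is an absolute constant $\Lambda\ge5$ such that, for every even $N$ and every $3\le d\le N/2$, some simple $d$-regular graph on $N$ vertices has all adjacency eigenvalues other than the first in $[-\Lambda\sqrt d,\Lambda\sqrt d]$.
\end{proposition}

If $d\ge4\Lambda^2$, the second eigenvalue of this graph is at most $d/2$. For any $d$-regular graph on $N$ vertices with this property, the Rayleigh quotient of the Laplacian gives
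\begin{equation}\label{eq:cut}
\mathrm{cut}(Y)\ge\frac d2\cdot\frac{|Y|(N-|Y|)}N\qquad\text{for every vertex set }Y.
\end{equation}

\subsection{A criterion for fast amplification}

In both constructions the initial mutant repeatedly sends offspring into a small, well connected part of the graph. One of these attempts takes over that part, which then converts the remaining vertices.

\begin{definition}[Core]
Let $C\subseteq V$ have size $m$, where $4\mid m$ and $sm\ge500\ln n$. For a state $S$ write $X=|S\cap C|$ and $\beta=w(S\cap C,C\setminus S)$. We call $C$ a \emph{core} if every state with $X\le3m/4$ satisfies
\[
\beta\ge X/20\qquad\text{and}\qquad w(V\setminus S,S\cap C)\le\theta\beta .
\]
\end{definition}

Note that the size condition forces $n\ge1000$. For $X\le3m/4$, the count $X$ increases at rate at least $(1+s)\beta+w(S\setminus C,C\setminus S)$ and decreases at rate at most $\theta\beta$. Since $1-1/\theta\ge s/5$ and $1+s-\theta^2\ge7s/16$, it follows that
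\begin{equation}\label{eq:core}
\Gen\theta^{-X}\le-\theta^{-X}\Big(\frac{s^2X}{240}+\frac s5\,w(S\setminus C,C\setminus S)\Big)\qquad(X\le3m/4).
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $G$ have a core $C$, and let $n^{-3}\le\lambda\le s^2$. Suppose that there are functions $g$ and $\Psi$ of the state with the following properties.
\begin{enumerate}
\item[(i)] The function $g$ takes values in $[0,1]$, depends only on $S\setminus C$, and has $g(\emptyset)=1$. The function $F=g\theta^{-X}$ satisfies $\Gen F\le0$ if $1\le X<3m/4$, and $\Gen F\le-\lambda$ if $X=0$ and $S\ne\emptyset$.
\item[(ii)] We have $\Psi(V)=0$ and $n^{-3}\le\Psi(S)\le n^3$ for $S\ne V$. Moreover $\Gen\Psi\le-\lambda\Psi$ if $X\ge m/2$.
\end{enumerate}
Then $\zeta_v\le g(\{v\})+1/n$ for every $v$, and $T_{\rm abs}(G)=O(rn\ln n/\lambda)$.
\end{lemma}

\begin{proof}
Let $\sigma_1$ be the first time at which $S=\emptyset$ or $X\ge3m/4$. Up to this time $F$ is a supermartingale. So, starting from $\{v\}$, the probability that $S_{\sigma_1}=\emptyset$ is at most $g(\{v\})$.

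To bound $\sigma_1$, let $\psi=\sum_{j=1}^X(j+4/s)^{-1}\in[0,\ln n]$. Consecutive terms of this sum differ by a factor of at most $\theta$. For $1\le X<3m/4$ we thus have
\[
\Gen\psi\ge\frac{(1+s-\theta^2)\beta}{X+1+4/s}\ge\frac{7s}{16}\cdot\frac{X/20}{6X/s}\ge\frac{s^2}{300},
\]
and $\Gen\psi\ge0$ for $X=0$. Hence $\Gen(\psi-F)\ge\lambda/300$ before $\sigma_1$. It follows that $\E\sigma_1\le300(1+\ln n)/\lambda$ from every state.

Now start from a state with $X\ge3m/4$. Let $t^*=8\ln n/\lambda$ and let $\sigma_2$ be the first time at which $X<m/2$. Since $e^{\lambda t}\Psi(S_t)$ is a supermartingale up to $\sigma_2$,
\[
\Pr(\sigma_2>t^*,\ S_{t^*}\ne V)\le n^6e^{-\lambda t^*}=n^{-2}.
\]
Whenever $X$ steps down from $3m/4$, (\ref{eq:core}) shows that it falls below $m/2$ before returning to $3m/4$ with probability at most $\theta^{-m/4}\le e^{-sm/20}\le n^{-25}$. Deaths occur at total rate at most $n$, so $\Pr(\sigma_2\le t^*)\le nt^*n^{-25}\le n^{-2}$. The process therefore fixates within time $t^*$ with probability at least $1-1/n$, which proves the bound on $\zeta_v$.

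Finally, from any state, a round that consists of waiting until $\sigma_1$ and then for time $t^*$ ends in absorption with probability at least $\frac12$. Each round has expected length $O(\ln n/\lambda)$, and the bound on $T_{\rm abs}(G)$ follows.
\end{proof}

A transition changes only one vertex, so in checking (i) we may use
\begin{equation}\label{eq:product}
\Gen F=g\,\Gen\theta^{-X}+\theta^{-X}\Gen g .
\end{equation}
In checking (ii) we write $Z=V\setminus S$ for the set of residents, and $Z_Y=|Z\cap Y|$.

\subsection{The vented reactor}

Our first graph has a small core and a large reservoir, like the selection reactors of~\cite{Fast}. In place of self-loops it has a third part, the \emph{vent}. The vent receives most of the offspring of the reservoir, and its degrees are so large that it rarely sends any back.

Let $m$ be a multiple of $4$ such that $sm\ge500\ln n$ and $k=\lfloor n/m\rfloor-2\ge2\Lambda$. Put $b=k\ell$ and $D=b^2$. The vertex set consists of $C=\{c_1,\dots,c_m\}$, the vent $P=\{p_1,\dots,p_m\}$, and the reservoir $R=R_1\cup\dots\cup R_m$. The sizes $|R_i|\in\{k,k+1\}$ are chosen so that there are $n$ vertices in total. Every vertex of $R_i$ is joined to $c_i$ by an edge of weight $1$. The other edges are as follows.
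\begin{itemize}
\item If $m>64bD$, place on $C$ a $D$-regular graph from Proposition~\ref{prop:exp}, and on $P$ any simple $64bD$-regular graph, for instance a circulant. Join each vertex of $R_i$ to $p_{i+1},\dots,p_{i+b}$, with indices modulo $m$. The resulting graph is simple.
\item Otherwise, place on $C$ and on $P$ complete graphs with edge weights $D/(m-1)$ and $64bD/(m-1)$, respectively. Join each vertex of $R$ to each vertex of $P$ with weight $b/m$.
\end{itemize}
In both cases the graph on $C$ satisfies (\ref{eq:cut}) with $d=D$ and $N=m$. The degrees are $D+k$ or $D+k+1$ in $C$, exactly $b+1$ in $R$, and between $64bD$ and $65bD$ in $P$. The edges from a vent vertex to $R$ have total weight between $kb$ and $(k+1)b$. So for $v\in R$, $c\in C$ and $p\in P$,
\begin{equation}\label{eq:rates}
\begin{gathered}
\frac1{2D}\le Q_v\le\frac2D,\qquad w(v,C)=\frac1{b+1},\qquad w(R,c)\le\frac2\ell,\qquad w(c,R)\le\frac{2k}D,\\
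w(R,p)\ge\frac k2,\qquad\frac k{65D}\le w(p,R)\le\frac k{32D}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:reactor}
The vented reactor satisfies $\zeta(G)\le4/k$ and $T_{\rm abs}(G)=O(rk^2\ell^2n\ln n)$.
\end{lemma}

\begin{proof}
By (\ref{eq:cut}) and the degree bounds in $C$, every state satisfies
\begin{equation}\label{eq:beta}
\beta\ge\frac{X(m-X)}{4m},\qquad w(C\setminus S,S\cap C)\le\Big(1+\frac1D\Big)\beta\le\Big(1+\frac s8\Big)\beta .
\end{equation}
For $X\le3m/4$ we get $\beta\ge X/16$ and $w(R,S\cap C)\le2X/\ell\le s\beta/8$. Thus $C$ is a core. We apply Lemma~\ref{lem:criterion} with $\lambda=1/(8D)$. This value lies in $[n^{-3},s^2]$, because $1/s\le b\le1001n/(sm)\le n$.

For (i), let $g=1/k$ if $S\cap R\ne\emptyset$, and $g=1$ otherwise. Suppose first that $S$ contains a vertex of $R$. Then $g$ can increase only when this vertex dies, so $\Gen g\le2/D$. The bracket in (\ref{eq:core}) is at least
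\[
\min\Big\{\frac{s^2}{240},\frac{s}{5(b+1)}\Big\}\ge\frac{100k}D,
\]
and (\ref{eq:product}) gives $\Gen F\le-98\,\theta^{-X}/D$. Suppose next that $S\cap R=\emptyset$. Then both terms in (\ref{eq:product}) are nonpositive. If also $X=0$ and $S\ne\emptyset$, then $S$ contains a vent vertex, and $\Gen F\le\Gen g\le-(k-1)/(65D)\le-\lambda$ since $k\ge10$.

For (ii), observe that $\Gen\one_{v\in Z}\le w(Z,v)-Q_v\one_{v\in Z}$ for every vertex $v$. Summing over $R$ and over $P$ and using (\ref{eq:rates}), we find
\[
\Gen Z_R\le\frac{2k}DZ_C+\frac k{32D}Z_P-\frac1{2D}Z_R,\qquad
\Gen Z_P\le Z_R+Z_P-\frac k2Z_P\le Z_R-\frac k4Z_P .
\]
If $X\ge m/2$, then (\ref{eq:beta}) gives $\beta\ge Z_C/8$ and
\[
\Gen Z_C\le\frac{Z_R}b+\Big(1+\frac s8\Big)\beta-(1+s)\beta\le\frac{Z_R}b-\frac s{10}Z_C .
\]
Let $\Psi=Z_R+Z_P/(4D)+Z_C/(8b)$, which lies in $[n^{-3},n]$ for $S\ne V$. Since $s/b\ge1000k/D$, the three inequalities combine to
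\[
\Gen\Psi\le-\frac1{8D}Z_R-\frac k{32D}Z_P-\frac kDZ_C\le-\lambda\Psi .
\]
Lemma~\ref{lem:criterion} now yields the time bound, as well as $\zeta(G)\le2m/n+1/k+1/n\le4/k$.
\end{proof}

\begin{theorem}\label{thm:reactor}
There is an absolute constant $K$ with the following property. Let $0<s\le1$, $0<\varepsilon\le\frac12$, $n\ge2$ and $s\varepsilon n\ge K\ln n$. Then some loopless weighted undirected graph $G$ on $n$ vertices satisfies, for every $r\ge1+s$,
\[
\zeta(G)\le\varepsilon\qquad\text{and}\qquad T_{\rm abs}(G),\,T_{\rm fix}(G)\le Kr\,\frac{n\ln n}{s^2\varepsilon^2}.
\]
If in addition $n\ge Ks^{-3}\varepsilon^{-4}$, then $G$ can be taken simple.
\end{theorem}

\begin{proof}
At the cost of enlarging $K$ we may assume that $\varepsilon\le2/\Lambda$. Let $m$ be the largest multiple of $4$ not exceeding $\varepsilon n/8$. For large $K$ we have $m\ge\varepsilon n/16$ and $sm\ge500\ln n$. Furthermore $2\Lambda\le4/\varepsilon\le k\le16/\varepsilon$. Lemma~\ref{lem:reactor} gives the two bounds. The graph is simple when $m>64k^3\ell^3$, which follows from $n\ge Ks^{-3}\varepsilon^{-4}$.
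\end{proof}

Taking $s=r-1$ and combining Theorems~\ref{thm:lower} and~\ref{thm:reactor}, we obtain the Pareto front.

\begin{corollary}\label{cor:front}
There are absolute constants $K,\varepsilon_0>0$ such that, for $n\ge2$, $1<r\le2$ and $\frac{K\ln n}{(r-1)n}\le\varepsilon\le\varepsilon_0$,
\[
T^*(n,r,\varepsilon)=\Theta\left(\frac{n\ln n}{(r-1)^2\varepsilon^2}\right).
\]
If also $n\ge K(r-1)^{-3}\varepsilon^{-4}$, then a simple graph attains this order.
\end{corollary}

\subsection{The expander incubator}

Simple vented reactors need $n$ to be at least of order $\varepsilon^{-4}$. To reach the limit $\varepsilon^{-3}$ we use the layout of the incubators of~\cite{Incubators}, in which stars are attached to an expander; see also~\cite{Giakkoupis}. The order of the extinction probability of such graphs is known from~\cite{Incubators}. The new point is the time bound, for which we require stronger expansion, both inside the core and between the core and the stars.

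Let $N$ be a multiple of $4$ such that $k=\lfloor n/N\rfloor-\ell-1$ satisfies $k\ge\max\{4\ell,2\Lambda\}$ and $k^2\le N/2$. Put $d=k^2$ and $D=\ell d$, and let $\Gamma$ be a $d$-regular graph on $\{1,\dots,N\}$ from Proposition~\ref{prop:exp}. For each $i$ take a block $C_i$ of $\ell$ vertices, and a star with one \emph{hub} and $k_i\in\{k,k+1\}$ leaves. Choose the $k_i$ so that there are $n$ vertices in total. Whenever $j$ is adjacent to $i$ in $\Gamma$, join every vertex of $C_j$ to every vertex of $C_i$ and to the $i$th hub.

The resulting graph is simple. The set $C=\bigcup_iC_i$ has $m=\ell N$ vertices, each of degree $D+d$. The $i$th hub has degree $D_i=D+k_i\in[D,2D]$ and temperature at most $k+2\le2k$.

The graph induced on $C$ is $D$-regular, and its eigenvalues are $0$ and $\ell$ times those of $\Gamma$. By (\ref{eq:cut}),
\begin{equation}\label{eq:beta2}
w(C\setminus S,S\cap C)=\beta\ge\frac{X(m-X)}{4m}.
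\end{equation}
The hubs contribute at most $d/D=1/\ell$ to the temperature of a vertex of $C$, and $X/\ell\le s\beta/4$ for $X\le3m/4$. Also $n\le N^2$, so $sm\ge1000N\ge500\ln n$. Hence $C$ is a core. We set
\[
\lambda=\frac1{96(1+\Lambda^2)\ell D}.
\]
Each of $96(1+\Lambda^2)$, $\ell$ and $D$ is at most $n$, so $n^{-3}\le\lambda\le1/D\le s^2/240$. The next two lemmas verify the conditions of Lemma~\ref{lem:criterion}.

\begin{lemma}\label{lem:inc1}
Condition (i) holds for a function $g$ with $g(\{v\})\le3/(sk)$ for every leaf $v$.
\end{lemma}

\begin{proof}
Let $g_1=2/(sk)$ and $g_0=g_1+2/D\le3/(sk)<1$. We define $g$ in three cases, and apply (\ref{eq:core}) and (\ref{eq:product}) in each. Note that the bracket in (\ref{eq:core}) is at least $s^2/240$ if $X\ge1$ or some hub is a mutant.

If some hub and one of its leaves are both mutants, let $g=g_1$. This leaf cannot die before its hub does, so $\Gen g\le2k(g_0-g_1)=4k/D$. Since $g_1s^2/240\ge8k/D$, we get $\Gen F\le-4k\theta^{-X}/D$.

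If there is a mutant leaf but no such pair, let $g=g_0$. A given mutant leaf dies at rate at most $1/D$ and converts its hub at rate $r$. Hence $\Gen g\le1/D-(g_0-g_1)=-1/D$ and $\Gen F\le-\theta^{-X}/D$.

If there is no mutant leaf, let $g=1$. Then $\Gen g\le0$ and $\Gen F\le0$. If also $X=0$ and $S\ne\emptyset$, then some hub is a mutant and $\Gen F\le-s^2/240$.
\end{proof}

For condition (ii) we use the potential $\phi(Y)=\sum_{v\in Y}1/\deg v$. Inverse degree weights appear in~\cite{ARS}, in the potential function of Mertzios et al.~\cite{Natural} for a deterministic counterpart of the process, and in the absorption bounds of~\cite{Approx}. Call an edge \emph{discordant} if its endpoints have different types. Pairing the birth and the death across each such edge gives, as in~\cite{Approx},
\begin{equation}\label{eq:phi}
\Gen\phi(Z)=-(r-1)\sum_{uv\text{ discordant}}\frac1{\deg u\deg v}.
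\end{equation}
This drift is too small in stars that contain few mutants, so we add a convex term for each star.

\begin{lemma}\label{lem:inc2}
Condition (ii) holds.
\end{lemma}

\begin{proof}
For the $i$th star, let $t_i$ be the value of $\phi$ on its mutants, and let $\bar t_i=k_i+1/D_i$ be the value on the whole star. Put $f(t)=k^2/(t+\ell)$ and
\[
\Psi_i=\bar t_i-t_i+f(t_i)-f(\bar t_i),\qquad
\Psi=\frac{Z_C}{D+d}+\sum_i\Psi_i=\phi(Z)+\sum_i\big(f(t_i)-f(\bar t_i)\big).
\]
Then $\Psi(V)=0$, and $1/n\le\Psi\le n^3$ otherwise. Fix a state with $X\ge m/2$. Let $\gamma_i$ be the number of discordant edges in the $i$th star, and let $\rho_i$ be the fraction of residents among the $D$ core neighbors of its hub. By (\ref{eq:beta2}) we have $\beta\ge Z_C/8$, so (\ref{eq:phi}) gives
\begin{equation}\label{eq:phi2}
\Gen\phi(Z)\le-\frac{s\beta}{D+d}-\sum_i\frac{s\gamma_i}{D_i}\le-\frac{sZ_C}{16D}-\sum_i\frac{s\gamma_i}{2D}.
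\end{equation}

Let $\pi_i=|f'(t_i)|=f(t_i)/(t_i+\ell)$. An increase of $t_i$ by $\delta\le1$ lowers $f(t_i)$ by at least $(1-1/\ell)\delta\pi_i$, and a decrease by $\delta\le1$ raises it by at most $(1+1/\ell)\delta\pi_i$. So the contribution of a discordant edge of the star to $\Gen f(t_i)$ is at most
\[
\frac{\pi_i}{D_i}\Big(1+\frac1\ell-(1+s)\Big(1-\frac1\ell\Big)\Big)\le-\frac{s\pi_i}{2D_i}.
\]
The core kills a mutant hub at rate at most $\rho_i$, and converts a resident hub at rate at least $(1-\rho_i)/2$. Therefore
\begin{equation}\label{eq:f}
\Gen f(t_i)\le\frac{\pi_i}{D_i}\cdot
\begin{cases}
-s\gamma_i/2+2\rho_i&\text{if the hub is a mutant,}\\
-s\gamma_i/2-(1-\rho_i)/4&\text{if the hub is a resident.}
\end{cases}
\end{equation}
Call a star \emph{high} if it has at least $k/2$ mutant leaves, and \emph{low} otherwise. In a low star $t_i+\ell\le k$, so $f(t_i)\ge k$ and $\Psi_i\le3f(t_i)$. We distinguish four cases.
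\begin{enumerate}
\item \emph{The star is high.} Then $|f'|\le4$ on $[t_i,\infty)$, so $\Gen f(t_i)\le8\rho_i/D$ and $\Psi_i\le5(\bar t_i-t_i)$. If the hub is a mutant, then $\bar t_i-t_i=\gamma_i$. Otherwise $\gamma_i\ge k/2$ and $\bar t_i-t_i\le k$. Thus $\Psi_i\le10\gamma_i$, and the $i$th term of (\ref{eq:phi2}) is at most $-s\Psi_i/(20D)$.
\item \emph{The star is low and its hub is a mutant.} Then $\gamma_i\ge k/2$ and $\pi_i\ge f(t_i)/k$. Since $-sk/4+2\le-sk/8$, (\ref{eq:f}) gives $\Gen f(t_i)\le-sf(t_i)/(16D)\le-s\Psi_i/(48D)$.
\item \emph{The star is low, its hub is a resident, and $\rho_i\le\frac34$.} Then $\gamma_i=t_i$. Since $st_i/2+1/16\ge(t_i+\ell)/(16\ell)$, (\ref{eq:f}) gives $\Gen f(t_i)\le-f(t_i)/(32\ell D)\le-\Psi_i/(96\ell D)$.
\item \emph{The star is low, its hub is a resident, and $\rho_i>\frac34$.} We call such a star \emph{blocked}. Here $\Gen f(t_i)\le0$ and $\Psi_i\le3k^2/\ell$.
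\end{enumerate}

Expansion limits the number of blocked stars. Let $\xi_j$ be the fraction of residents in $C_j$, so that $\rho_i$ is the average of $\xi_j$ over the neighbors of $i$ in $\Gamma$. Then $\sum_i\rho_i=\sum_j\xi_j=Z_C/\ell$, and the common mean $\bar\xi=Z_C/m$ is at most $\frac12$. The eigenvalue bound for $\Gamma$ gives
\[
\sum_i(\rho_i-\bar\xi)^2\le\frac{\Lambda^2}d\sum_j\xi_j^2\le\frac{\Lambda^2Z_C}{\ell k^2}.
\]
Hence at most $16\Lambda^2Z_C/(\ell k^2)$ stars are blocked, and their values $\Psi_i$ sum to at most $48\Lambda^2Z_C/\ell^2\le\Lambda^2Z_C$.

The terms $8\rho_i/D$ from the first case sum to at most $8Z_C/(\ell D)$, whereas $sZ_C/(16D)\ge62Z_C/(\ell D)$. Adding (\ref{eq:phi2}) and the four cases, we conclude that
\[
\Gen\Psi\le-\frac1{96\ell D}\Big(Z_C+\sum_{i\text{ not blocked}}\Psi_i\Big)\le-\frac{\Psi}{96(1+\Lambda^2)\ell D}=-\lambda\Psi .\qedhere
\]
\end{proof}

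\begin{theorem}\label{thm:incubator}
There is an absolute constant $K$ with the following property. Let $0<s\le1$, $0<\varepsilon\le\frac12$ and $n\ge K(s\varepsilon)^{-3}$. Then some connected simple graph $G$ with $n$ vertices and at most $Kn/(s^3\varepsilon)$ edges satisfies, for every $r\ge1+s$,
\[
\zeta(G)\le\varepsilon\qquad\text{and}\qquad T_{\rm abs}(G),\,T_{\rm fix}(G)\le Kr\,\frac{n\ln n}{s^4\varepsilon^2}.
\]
\end{theorem}

\begin{proof}
Let $k_*=\lceil\max\{2\ell/\varepsilon,2\Lambda\}\rceil$, and let $N$ be the largest multiple of $4$ not exceeding $n/(2k_*)$. For large $K$ we have $n\ge128k_*^3$. Then $N\ge n/(4k_*)$, $k_*\le k\le4k_*$ and $k^2\le N/2$, so the expander incubator exists. It has $O(N\ell^2k^2)=O(n\ell^2k)$ edges. By Lemmas~\ref{lem:criterion}, \ref{lem:inc1} and~\ref{lem:inc2},
\[
\zeta(G)\le\frac{\ell+1}k+\frac3{sk}+\frac1n\le\frac{2\ell}k\le\varepsilon
\]
and $T_{\rm abs}(G)=O(r\ell^2k^2n\ln n)$. The theorem follows, since $\ell=O(1/s)$ and $k=O(1/(s\varepsilon))$.
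\end{proof}

Every connected simple graph $G=(V,E)$ has $\zeta(G)>1/(42r^{4/3}n^{1/3})$ and $\zeta(G)\ge n/(288r^2|E|)$~\cite{Incubators}. So in the next corollary, which follows from Theorems~\ref{thm:lower} and~\ref{thm:incubator} with $s=\min\{r-1,1\}$, both the lower end of the range and the number of edges have the best possible order.

\begin{corollary}\label{cor:simple}
For every $r>1$ there are $K_r,\varepsilon_r>0$ such that, for $K_rn^{-1/3}\le\varepsilon\le\varepsilon_r$, we have $T^*(n,r,\varepsilon)=\Theta_r(\varepsilon^{-2}n\ln n)$. This order is attained by a simple graph with $O_r(n/\varepsilon)$ edges.
\end{corollary}

Finally, one sequence of simple graphs can serve all fitness values at once.

\begin{corollary}\label{cor:fast}
Let $\alpha(n)\to\infty$. There are connected simple graphs $G_n$ on $n$ vertices with $o(\alpha(n)n)$ edges such that, for every fixed $r>1$, we have $\zeta(G_n)\to0$ and $T_{\rm fix}(G_n)=o(\alpha(n)\,n\ln n)$.
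\end{corollary}

\begin{proof}
For large $n$, apply Theorem~\ref{thm:incubator} with $s=\varepsilon=\min\{\alpha(n),n\}^{-1/7}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that lowering the extinction probability of a mutant of fitness $r\in(1,2]$ to a small value $\varepsilon$ costs $\Theta(\log n/((r-1)\varepsilon)^2)$ generations. In large populations, simple undirected graphs pay no more than arbitrary structures, up to a constant factor.

Some boundary regimes remain open. When $r$ is close to $1$ and $n$ lies between $((r-1)\varepsilon)^{-3}$ and $(r-1)^{-3}\varepsilon^{-4}$, our upper and lower bounds for simple graphs differ by a factor $(r-1)^{-2}$. Unweighted directed graphs can reach extinction probability $n^{-1/2+o(1)}$~\cite{Galanis}, and below $n^{-1/3}$ our constructions use weights. Our lower bound also requires $\varepsilon$ to be small, so it does not describe the part of the front near the complete graph. It would further be interesting to find the front when the initial mutant is placed proportionally to temperature.

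\end{document}
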